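\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Ray}{Ray}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lift}{lift}

\title{An incremental polynomial algorithm for vertex enumeration\\
with two nonzeros per row or column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We list the vertices of a polyhedron in incremental polynomial time whenever its constraint matrix has at most two nonzero entries in every column, or at most two in every row. The entries are arbitrary rationals, and the polyhedron may be degenerate and unbounded. This was known for simple polyhedra, and for network flow polyhedra and their duals; with three nonzeros the problem is NP-hard. The main step is to find the bounded edges at a vertex without spending time on the unbounded ones. We also obtain output-polynomial algorithms for generalized flow polytopes with a fixed number of side constraints, and for full-dimensional convex hulls of points with at most two nonzero coordinates.
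\end{abstract}

\section{Introduction}

Vertex enumeration is the task of listing the vertices of a polyhedron given by linear constraints. It is a basic problem of polyhedral computation, and for polytopes it is equivalent by polarity to computing convex hulls. The number of vertices can be exponential, so one asks for an \emph{output-polynomial} algorithm, whose running time is polynomial in the size of the input and the output together.

Finding such an algorithm for general polytopes is a long-standing problem, see \cite{KP03,EM18}. For unbounded polyhedra, Khachiyan, Boros, Borys, Elbassioni and Gurvich \cite{KBBEG08} proved that none exists unless $\mathrm{P}=\mathrm{NP}$. The difficulty lies in degeneracy. In a simple polyhedron the neighbours of a vertex are found by pivoting, which gives the algorithms of Dyer \cite{Dyer83} and of Avis and Fukuda \cite{AF92}. A degenerate vertex may have exponentially many bases, and finding its neighbours is itself a vertex enumeration problem.

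Degeneracy has been overcome in a few structured classes. These include $0/1$ polytopes \cite{BL98}, polytopes of bounded branch-width \cite{RS14}, and covering polyhedra of totally unimodular $0/1$ matrices \cite{EM18}. The result closest to ours is by Provan \cite{Provan94}. He showed in 1994 that the vertices of network flow polyhedra and of their duals can be listed in time quadratic in their number, assuming neither simplicity nor boundedness. The constraint matrices in question have at most one $+1$ and one $-1$ in each column, or in each row.

Allowing these two entries to be arbitrary numbers gives two classical families of linear programs: generalized flows, where flow is multiplied by a gain factor on every arc (see \cite[Chapter 15]{AMO}), and systems with two variables per inequality. Their vertex enumeration was studied by Abdullahi \cite{Abd02} and by Abdullahi, Dyer and Proll \cite{ADP03}. The algorithm in \cite{ADP03} takes time linear in the number of vertices, but requires a simple polyhedron. To our knowledge, the degenerate case has remained open for both families, even for polytopes.

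\medskip

We settle the problem for both families, with no assumption on degeneracy or boundedness (Theorem~\ref{thm:main}). The number two is best possible. The hard instances of \cite{KBBEG08} have three nonzeros per column, and can be rewritten with three per row.

Gain factors change the nature of the problem. In an ordinary network, an edge of the polyhedron corresponds to a cycle, and an edge of the dual polyhedron to a cut; both can be listed by graph algorithms \cite{RT75,PS96}. With gains, an edge may consist of a cycle that generates flow, a cycle that absorbs it, and a path between them. Listing the flow-generating cycles is the multiplicative form of listing negative cycles, which is precisely the problem shown to be hard in \cite{KBBEG08}. In the row case, a vertex can be held in place by cycles of tight inequalities whose coefficients cannot be scaled to $\pm1$. Our algorithms therefore never search for such cycles directly. They take pieces of the solutions already found, modify them slightly, and use linear programming to complete them.

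\medskip

Section~\ref{sec:prelim} states the main theorem, reduces it to a problem on cones, and gives an overview of the two algorithms. The algorithm \textsc{Segment Growing} for the column case is described in Section~\ref{sec:col} and analysed in Section~\ref{sec:col-anal}. The algorithm \textsc{Peeling} for the row case is described in Section~\ref{sec:row} and analysed in Section~\ref{sec:row-anal}; these two sections do not depend on the previous two. Section~\ref{sec:further} treats side constraints, convex hulls, and three nonzeros. Section~\ref{sec:concl} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

We consider polyhedra $P$ in two forms. The \emph{column form} is
\begin{equation}
Ax=b,\qquad \ell\le x\le u, \tag{$P_{\mathrm{col}}$}\label{col}
\end{equation}
where every column of $A$ has at most two nonzero entries and the bounds may be infinite. Inequality rows can be included by adding slack variables. The \emph{row form} is
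\begin{equation}
Ax\ge b, \tag{$P_{\mathrm{row}}$}\label{row}
\end{equation}
where every row of $A$ has at most two nonzero entries. A polyhedron that is empty or contains a line has no vertices. Both cases can be detected in polynomial time, so we assume that $P$ is nonempty and pointed.

\subsection{Running times}

All data are rational, and $L$ denotes the encoding length of the input. We use standard facts on polyhedra from \cite{Schrijver86}. In particular, an optimal vertex of a linear program can be found in polynomial time, and vertices and extreme rays have polynomial encoding length. We represent an extreme ray by any nonzero vector on it, and store it as a primitive integer vector.

The vertices can be listed in \emph{incremental polynomial time} if, given any set $\X$ of vertices, we can find a vertex outside $\X$ or conclude that there is none, in time polynomial in $L$ and $|\X|$. This gives an output-polynomial algorithm. We prove the following.

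\begin{theorem}\label{thm:main}
The vertices of a polyhedron in the form \eqref{col} or \eqref{row} can be listed in incremental polynomial time.
\end{theorem}

The bound does not involve the number of extreme rays or unbounded edges of $P$, which may be exponentially larger than the number of vertices.

\subsection{Tangent cones and bounded edges}\label{sec:tangent}

For a pointed polyhedral cone $K$ and a linear function $c$, let $\Ray(K,c)$ be the set of extreme rays of $K$ on which $c$ is positive. These correspond to the vertices of $\{x\in K: c(x)=1\}$. Hence one member can be found, or the set shown to be empty, in polynomial time. We need two kinds of pairs $(K,c)$, with $K$ pointed in both.
\begin{itemize}
\item A \emph{column cone} is $K=\{z\in\R^E: Az=0,\ z_e\ge0\ \forall e\in E\setminus B\}$, where $B\subseteq E$ and $A$ has at most two nonzeros per column. Here $c(z)=\pm z_f$ for some $f\in E$.
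\item A \emph{row cone} is $K=\{x\in\R^V: g(x)\ge0\ \forall g\in\G\}$, where every $g\in\G$ is a linear function with at most two nonzero coefficients. Here $c$ also has at most two nonzero coefficients.
\end{itemize}

\begin{theorem}\label{thm:cone}
For column cones and for row cones, $\Ray(K,c)$ can be listed in time polynomial in the encoding length of $(K,c)$ and in $|\Ray(K,c)|$.
\end{theorem}

Taking $c=\pm x_j$ for every coordinate $j$ lists all extreme rays of $K$. Thus the extreme rays of the recession cone of $P$ can also be listed in time polynomial in $L$ and their number. The main theorem follows by a standard search of the graph of $P$, as in \cite{Provan94}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph formed by the vertices and bounded edges of a pointed polyhedron is connected. Let $y$ be a vertex of $P$. The tangent cone $K_y$ is obtained by dropping the inequalities slack at $y$ and setting all right-hand sides to zero. For \eqref{row} it is a row cone. For \eqref{col} it is a column cone, once we delete the variables with $\ell_e=u_e$ and negate those at their upper bounds.

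The extreme rays of $K_y$ correspond bijectively to the edges at $y$. The edge in direction $z$ is bounded if and only if $h(z)<0$ for some inequality $h(x)\ge\beta$ that is slack at $y$. So the neighbours of $y$ are obtained from the sets $\Ray(K_y,-h)$ for these inequalities. Distinct members of such a set give distinct neighbours, so its size is less than the number of vertices. By Theorem~\ref{thm:cone}, searching the graph lists all vertices in output-polynomial time.

Now let a set $\X$ of vertices be given. Turning some inequalities into equations gives a face $F$ of the same form and of encoding length $O(L)$. To test whether $F$ has a vertex outside $\X$, run the above algorithm on $F$ for as many steps as would suffice for $|\X|$ vertices. If it stops, compare its output with $\X$; otherwise $F$ has more than $|\X|$ vertices.

Suppose that $P$ passes this test. Go through the inequalities in order, and turn each into an equation if the resulting face still passes. The final face has a vertex $y\notin\X$. Every inequality tight at $y$ was turned into an equation, so this face is $\{y\}$.
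\end{proof}

From now until the end of Section~\ref{sec:row-anal}, $L$ is the encoding length of $(K,c)$ and $N:=|\Ray(K,c)|$.

\subsection{Overview of the algorithms}

\subsubsection*{Two nonzeros per column}
The support of an extreme ray is a graph made of a bounded number of paths. We grow such a path one arc at a time, as in backtracking for cycles \cite{RT75}. We do not test whether the path can be completed in a prescribed way. We only delete the other arcs at its inner nodes, and ask a linear program for some ray through it. A ray contains $O(|E|^2)$ paths of this kind, so the number of paths that succeed is polynomial in the number of rays.

This suffices when all extreme rays are wanted. To pay only for those with $z_f>0$, we need a ray through both $f$ and the current path, and one linear program cannot ask for both. We show that the paths can be ordered so that one of the two requirements always implies the other.

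\subsubsection*{Two nonzeros per row}
The rays with a prescribed sign in one coordinate are found by a local search based on the fact that row cones are closed under the coordinatewise median. This solves the problem if $c$ has one variable. If $c$ has two, we search the graph on $\Ray(K,c)$. Finding the neighbours of a ray leads to an instance of the same problem on the variables outside its support. The recursion can be deep and can branch widely, but it visits only $O(N^2)$ different sets of variables.

\medskip

Altogether, the proof of Theorem~\ref{thm:cone} rests on three facts.
\begin{itemize}
\item A partial solution in a column cone has a next arc that forces $f$ or is forced by $f$ (Lemma~\ref{lem:force}).
\item Moving to a nearest point of a row cone never spoils a coordinate that is already correct (Claim~\ref{cl:between}).
\item The variables removed along any branch of the recursion form the union of the supports of at most two output rays (Lemma~\ref{lem:two}).
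\end{itemize}

\section{The Segment Growing algorithm}\label{sec:col}

Let $K$ be a column cone and $m:=|E|$. We call the nonzero rows of $A$ \emph{nodes} and the columns \emph{arcs}. The \emph{ends} of an arc are the rows in which it is nonzero, so an arc has at most two ends. The signs of the entries are arbitrary, and we regard arcs as undirected. For $D\subseteq E$, let $V(D)$ be the set of ends of the arcs in $D$, and let $\deg_D(i)$ be the number of arcs of $D$ with end $i$.

\subsection{Contracting the free arcs}\label{sec:contract}

The columns in $B$ are linearly independent, since $K$ is pointed. For $e\in B\setminus\{f\}$, pick an end $i$ of $e$, use row $i$ to eliminate $z_e$, and delete row $i$ and column $e$. This is the usual contraction of an arc in a network with gains, see e.g.\ \cite{Zaslavsky91,Vegh17}. A multiple of row $i$ is added to at most one other row, so every column still has at most two nonzeros. The new cone is linearly isomorphic to the old one, and the remaining free columns stay independent.

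After all these contractions, only $f$ can be free. If it is, negate it if necessary so that $c(z)=z_f$, and add the constraint $z_f\ge0$. This does not change $\Ray(K,c)$. If $f$ is not free and $c(z)=-z_f$, there is nothing to list. So we may assume
\[
K=\{z\in\R^E: Az=0,\ z\ge0\},\qquad c(z)=z_f.
\]
By a \emph{circuit} we mean the support of an extreme ray of $K$. The columns of a circuit $C$ have rank $|C|-1$, every proper subset of them is independent, and $C$ determines the ray. Our task is to list the circuits containing $f$. If column $f$ is zero, then $\{f\}$ is the only one; we assume it is nonzero.

For $X\subseteq E$ and $e\in E$, the subroutine \textsc{Circuit}$(X,e)$ returns a circuit $C$ with $e\in C\subseteq X$, if there is one. This takes one linear program.

\subsection{Segments and trials}\label{sec:trials}

A \emph{segment} is a sequence $\sigma=(e_1,i_1,e_2,\ldots,i_{r-1},e_r)$ of distinct arcs and distinct nodes, with $r\ge1$, such that $i_j$ is an end of both $e_j$ and $e_{j+1}$. The $i_j$ are its \emph{inner nodes}. A circuit $C$ \emph{carries} $\sigma$ if it contains the arcs of $\sigma$ and every inner node has degree two in $C$. Such a segment is determined by $e_1$, $i_1$ and $r$, so a circuit carries at most $2m^2$ segments.

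For a list $\X$ of circuits, let $\Sigma(\X)$ consist of all one-arc segments, and all segments obtained by appending a node and an arc to a segment carried by a member of $\X$. It includes every segment carried by a member of $\X$, and has size $O(m^3(|\X|+1))$.

A \emph{trial} consists of at most four segments from $\Sigma(\X)$, a set $J$ of at most four nodes, a set $H$ of at most ten arcs, and one arc called the \emph{anchor}. An arc is \emph{allowed} in the trial if it belongs to $H$ or to one of the segments, or if none of its ends is in $J$ or is an inner node of one of the segments. The algorithm is shown in Figure~\ref{fig:seg}.

\begin{figure}[htb]
\centering
\fbox{\parbox{0.9\textwidth}{
\begin{tabbing}
xx \= xxx \= xxx \= \kill
\> \textbf{Algorithm} \textsc{Segment Growing}\\
\> $\X\leftarrow\emptyset$ ;\\
\> \textbf{repeat}\\
\> \> \textbf{for} every trial from $\Sigma(\X)$, with allowed set $X$ and anchor $e$ \textbf{do}\\
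\> \> \> \textbf{if} \textsc{Circuit}$(X,e)$ returns a circuit containing $f$ \textbf{then} record it ;\\
\> \> add the recorded circuits to $\X$ ;\\
\> \textbf{until} $\X$ has not changed ;\\
\> \textbf{return} $\X$ ;
\end{tabbing}}}
\caption{The algorithm for column cones}\label{fig:seg}
\end{figure}

\begin{theorem}\label{thm:col}
\textsc{Segment Growing} lists all circuits containing $f$ in time polynomial in $L$ and $N$.
\end{theorem}

\section{Analysis of the Segment Growing algorithm}\label{sec:col-anal}

The shape of the circuits is well known \cite{Zaslavsky91}; we need only the following count. A \emph{branch node} of $C$ is a node of degree at least three in $C$.

\begin{claim}\label{cl:deg}
Let $C$ be a circuit containing $f$, and let $h$ be the number of its arcs with only one end. Then $C$ is connected, every node of $V(C)$ has degree at least two, $|C|\le|V(C)|+1$, and
\[
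\sum_{i\in V(C)}(\deg_C(i)-2)\le 2-h.
\]
In particular, $C$ has at most two branch nodes.
\end{claim}
\begin{proof}
Let $z\in K$ have support $C$. The restriction of $z$ to a component of $C$ is also in $K$, so $C$ is connected by minimality. The equation at a node of degree one would be violated by $z$. The rank $|C|-1$ is at most $|V(C)|$, and the degrees sum to $2|C|-h$.
\end{proof}

\begin{lemma}\label{lem:force}
Let $C$ be a circuit, and let $D\subsetneq C$ be connected with $f\in D$. There exist an arc $e\in C\setminus D$ with an end in $V(D)$, and an anchor $e^*\in\{e,f\}$, with the following property. If a circuit $C'$ contains $e^*$, and all arcs of $C'$ with an end in $V(D)$ belong to $C$, then $C'$ contains both $e$ and $f$.
\end{lemma}

We postpone the proof and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:col}]
There are at most $N+1$ rounds, each with a number of trials polynomial in $m$ and $N$. Let $\X$ be the final list and let $C$ be any circuit containing $f$. We show that $C\in\X$.

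Starting from $D=\{f\}$, we build up $C$ by adding segments, which we call \emph{ears}. While $D\ne C$, take $e$ and $e^*$ from Lemma~\ref{lem:force}. Start the ear with $e$. As long as its last arc leads to a new node outside $V(D)$ of degree two in $C$, append this node and its other arc. Then add the arcs of the ear to $D$. Every ear is carried by $C$.

The last arc of an ear either leads to a branch node not yet in $V(D)$, or leads back to $V(D)$, or has no further end. The first case occurs at most twice and leaves $|D|-|V(D)|$ unchanged. The other two increase this quantity by one. It starts at $-1$ or more and ends at $1$ or less, so there are at most four ears.

For the current $D$, let $J$ be the set of nodes of $V(D)$ that are not inner nodes of its ears. These are ends of $f$ or branch nodes, so $|J|\le4$. Let $H$ be the set of arcs of $C$ with an end in $J$. By Claim~\ref{cl:deg}, $|H|\le 2|J|+2\le10$.

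We claim that every initial part of every ear is carried by a member of $\X$. We use induction, taking the ears in order and the initial parts by increasing length. Let $\pi$ be an initial part of the ear added to $D$. By induction, $\pi$ and the at most three earlier ears are in $\Sigma(\X)$. Consider the trial made of these segments, $J$, $H$ and $e^*$. All arcs of $C$ are allowed, so it returns some circuit $C'$.

Every allowed arc with an end in $V(D)$ belongs to $C$. By Lemma~\ref{lem:force}, $C'$ therefore contains $f$ and the first arc $e$ of $\pi$. At each inner node of $\pi$, the only allowed arcs are the two arcs of $\pi$ there. No node has degree one in $C'$, so $C'$ carries $\pi$. The last round added nothing, and hence $C'\in\X$. This proves the claim.

When $D=C$, consider the trial made of all the ears, $J$, $H$ and the anchor $f$. It returns a circuit $C'\in\X$. This circuit is connected and contains $f$, and every allowed arc with an end in $V(C)$ belongs to $C$. Thus $C'\subseteq C$, and so $C'=C$.
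\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:force}]
Let $p$ be the number of incidences between nodes of $V(D)$ and arcs of $C\setminus D$. By Claim~\ref{cl:deg}, the $C$-degrees of the nodes of $V(D)$ sum to at most $2|V(D)|+2-h$. The arcs of $D$ account for at least $2|D|-h$ of this sum. Hence
\[
p\le 2+2(|V(D)|-|D|).
\]
Since $D$ is connected and independent, $|D|$ equals $|V(D)|$ or $|V(D)|-1$. In both cases we choose a set $W\subseteq V(D)$ that meets at most two arcs of $C\setminus D$, and a vector $y$ supported on $W$ with
\[
y^{\top}A_f=1,\qquad y^{\top}A_d=0\quad\forall d\in D\setminus\{f\},
\]
where $A_d$ denotes column $d$.

If $|D|=|V(D)|$, then $p\le2$. Take $W=V(D)$. The submatrix with rows $W$ and columns $D$ is nonsingular, so $y$ exists.

If $|D|=|V(D)|-1$, then $D$ is a tree and $p\le4$. Removing $f$ leaves two trees, one of which has at most two of the $p$ incidences. Let $W$ be its node set. On the rows $W$, the arcs of this tree together with $f$ form a matrix that is triangular with nonzero diagonal after reordering. The other arcs of $D$ vanish on $W$. So $y$ exists in this case too.

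Let $Y$ be the set of the at most two arcs of $C\setminus D$ meeting $W$, and put $\beta_d:=y^{\top}A_d$. Suppose $z\in K$ vanishes on all arcs outside $C$ that have an end in $V(D)$. Then $y^{\top}Az=0$ reads
\[
z_f+\sum_{d\in Y}\beta_dz_d=0.
\]
The ray with support $C$ satisfies this, so $\beta_e<0$ for some $e\in Y$. If $e$ is the only arc of $Y$ with a negative coefficient, then $z_f>0$ implies $z_e>0$, and we take $e^*=f$. Otherwise both coefficients are negative. Then $z_e>0$ implies $z_f>0$, and we take $e^*=e$.
\end{proof}

\section{The Peeling algorithm}\label{sec:row}

Let $K$ be a row cone, with $n:=|V|$ and $m:=|\G|$. The \emph{variables} of a linear function are the elements of $V$ with nonzero coefficient. For $U\subseteq V$, let $\G[U]$ be the set of functions in $\G$ whose variables all lie in $U$, and let $K[U]\subseteq\R^U$ be the cone they define. Vectors in $\R^U$ are extended by zeros when needed.

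We say that $g$ is \emph{tight} at $x$ if $g(x)=0$. The \emph{tight graph} $G(x)$ has node set $\supp x$, and an edge $pq$ for every tight $g\in\G$ with two variables $p,q\in\supp x$.

\begin{claim}\label{cl:struct}
Let $a$ be an extreme ray of $K$, and let $S=\supp a$ and $Z=V\setminus S$. Every function of $\G$ tight at $a$ either gives an edge of $G(a)$ or belongs to $\G[Z]$. The graph $G(a)$ is connected and the cone $K[Z]$ is pointed.
\end{claim}
\begin{proof}
A function with exactly one variable in $S$ is nonzero at $a$, which gives the first statement. Consequently, all functions tight at $a$ vanish on the restriction of $a$ to a component of $G(a)$, and on every vector in the lineality space of $K[Z]$. As $a$ is extreme, all these vectors are multiples of $a$.
\end{proof}

\subsection{The Rooted subroutine}

Given a variable $r\in V$, a sign $s\in\{1,-1\}$ and a set $T\subseteq V\setminus\{r\}$, the subroutine \textsc{Rooted}$(K,r,s,T)$ lists the extreme rays $x$ of $K$ with $sx_r>0$ and $x_T=0$. These are the vertices of
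\[
Q:=\{x\in K: x_r=s\}
\]
that vanish on $T$. The subroutine is shown in Figure~\ref{fig:root}. It uses two operations, each solvable by linear programming.
\begin{itemize}
\item \textsc{Nearest}$(y,w,t)$ returns a point minimizing $\|x-y\|_1$ subject to $x\in Q$ and $x_w=t$, if there is a feasible point.
\item \textsc{Round}$(y)$, for $y\in Q$, returns a vertex of the smallest face of $Q$ containing $y$. Every function tight at $y$ is tight at this vertex.
\end{itemize}

\begin{figure}[htb]
\centering
\fbox{\parbox{0.9\textwidth}{
\begin{tabbing}
xx \= xxx \= xxx \= xxx \= xxx \= \kill
\> \textbf{Subroutine} \textsc{Rooted}$(K,r,s,T)$\\
\> \textbf{if} $Q=\emptyset$ \textbf{then return} $\emptyset$ ;\\
\> $y\leftarrow$ \textsc{Round}(\textsc{Nearest}$(0,r,s)$) ;\\
\> \textbf{if} $y_T=0$ \textbf{then} $\X\leftarrow\{y\}$ \textbf{else} $\X\leftarrow\emptyset$ ;\\
\> \textbf{while} $\X$ has an unprocessed member $y$ \textbf{do}\\
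\> \> \textbf{for} every $g\in\G$ with two variables, and both orders $(p,w)$ of them \textbf{do}\\
\> \> \> let $t$ be such that $g(x)=0$ when $x_p=y_p$ and $x_w=t$ ;\\
\> \> \> \textbf{if} \textsc{Nearest}$(y,w,t)$ returns a point $y'$ \textbf{then}\\
\> \> \> \> $y''\leftarrow$ \textsc{Round}$(y')$ ; \textbf{if} $y''_T=0$ \textbf{then} $\X\leftarrow\X\cup\{y''\}$ ;\\
\> \> mark $y$ as processed ;\\
\> \textbf{return} $\X$ ;
\end{tabbing}}}
\caption{The Rooted subroutine}\label{fig:root}
\end{figure}

\begin{lemma}\label{lem:rooted}
\textsc{Rooted} is correct, and its running time is polynomial in the sizes of its input and output.
\end{lemma}

The proof is in Section~\ref{sec:sub-anal}. With $T=\emptyset$, the lemma proves Theorem~\ref{thm:cone} when $c$ has only one variable. So assume that $c$ has two.

\subsection{The neighbours of a ray}\label{sec:nbr}

Two members of $\Ray(K,c)$ are \emph{neighbours} if they span a two-dimensional face of $K$. This is the graph of the pointed polyhedron $\{x\in K:c(x)=1\}$, so it is connected.

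Fix $a\in\Ray(K,c)$, and let $S=\supp a$ and $Z=V\setminus S$. By Claim~\ref{cl:struct}, the functions tight at $a$ define a product cone $I_a\times K[Z]$, where $I_a\subseteq\R^S$ is given by the edges of $G(a)$. Its lineality space is $\R a$. The two-dimensional faces of $K$ containing $a$ correspond bijectively to the extreme rays of $(I_a/\R a)\times K[Z]$. Each of these is either an \emph{inner direction}, that is, an extreme ray of $I_a/\R a$, or an \emph{outer direction}, that is, an extreme ray of $K[Z]$.

For such a direction $z$, the second extreme ray of the corresponding face is
\[
\lift_a(z):=z+\tau a,\qquad \tau:=\max\left\{-\frac{g(z)}{g(a)}:\ g\in\G,\ g(a)>0\right\}.
\]
The maximum is over a nonempty set because $K$ is pointed. For $g\in\G$ with $g(a)>0$, define
\[
c_{a,g}:=c-\frac{c(a)}{g(a)}\,g .
\]
Then $c_{a,g}(a)=0$, and $c(\lift_a(z))=\max_g c_{a,g}(z)$. We have shown the following.

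\begin{claim}\label{cl:nbr}
The map $\lift_a$ is a bijection from the inner and outer directions $z$ with $c_{a,g}(z)>0$ for some $g$ onto the neighbours of $a$ in $\Ray(K,c)$.
\end{claim}

The inner directions are handled by the next lemma, also proved in Section~\ref{sec:sub-anal}.

\begin{lemma}\label{lem:inner}
For each $g$ with $g(a)>0$, the inner directions $z$ with $c_{a,g}(z)>0$ can be listed in time polynomial in the input size and their number.
\end{lemma}

The outer directions with $c_{a,g}(z)>0$ form the set $\Ray(K[Z],c_{a,g}|_Z)$. Both $c$ and $g$ have a variable in $S$, so $c_{a,g}|_Z$ has at most two variables. If it has none, the set is empty. If it has one, \textsc{Rooted} lists the set. It can have two only if $S$ contains exactly one variable of $c$; we then call $a$ \emph{one-ended}. The one-ended members of $\Ray(K,c)$ are listed by two calls to \textsc{Rooted}: one variable of $c$ is $r$, the sign of its coefficient is $s$, and the other variable forms $T$.

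\subsection{Tasks}

A \emph{task} is a pair $(U,c')$, where $K[U]$ is pointed and $c'$ is a linear function with exactly two variables, both in $U$. Its \emph{solution} is $\Ray(K[U],c')$. Section~\ref{sec:nbr} applies to every task, with $K[U]$ and $\G[U]$ in place of $K$ and $\G$.

Let $a$ be a one-ended member of the solution, let $g\in\G[U]$ satisfy $g(a)>0$, and put $U'=U\setminus\supp a$. If $c'_{a,g}|_{U'}$ has two variables, then $(U',c'_{a,g}|_{U'})$ is a task by Claim~\ref{cl:struct}. We call it a \emph{child} of $(U,c')$. The children of a task can be found without solving it. Once they are solved, we can list the neighbours of every member of its solution.

Two tasks are \emph{similar} if they have the same set $U$, and their functions have the same variables with the same signs. From each class of similar tasks we \emph{retain} one with the smallest and one with the largest ratio between the two coefficients. Every function in the class is a nonnegative combination of the retained ones. Hence every solution in the class is contained in the union of the retained solutions. The algorithm is shown in Figure~\ref{fig:peel}.

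\begin{figure}[htb]
\centering
\fbox{\parbox{0.9\textwidth}{
\begin{tabbing}
xx \= xxx \= xxx \= xxx \= \kill
\> \textbf{Algorithm} \textsc{Peeling}\\
\> $\mathcal{T}\leftarrow\{(V,c)\}$ ;\\
\> \textbf{for} $k=n,n-1,\ldots,2$ \textbf{do}\\
\> \> choose the retained tasks among those in $\mathcal{T}$ with $|U|=k$ ;\\
\> \> \textbf{for} each of them \textbf{do} list its one-ended rays and add its children to $\mathcal{T}$ ;\\
\> \textbf{for} $k=2,3,\ldots,n$ \textbf{do}\\
\> \> \textbf{for} each retained task with $|U|=k$ \textbf{do}\\
\> \> \> find one member of its solution, if any, by linear programming ;\\
\> \> \> find the others by searching the graph of neighbours ;\\
\> \> solve the other tasks with $|U|=k$ by filtering the retained solutions ;\\
\> \textbf{return} the solution of $(V,c)$ ;
\end{tabbing}}}
\caption{The algorithm for row cones}\label{fig:peel}
\end{figure}

\begin{theorem}\label{thm:row}
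\textsc{Peeling} lists $\Ray(K,c)$ in time polynomial in $L$ and $N$.
\end{theorem}

Theorems~\ref{thm:col} and~\ref{thm:row} together give Theorem~\ref{thm:cone}.

\section{Analysis of the Peeling algorithm}\label{sec:row-anal}

\subsection{Properties of the subroutines}\label{sec:sub-anal}

We use the known fact that systems with two variables per inequality are closed under the coordinatewise median, see e.g.\ \cite{BM18}. The short proof is included below. The progress measure for \textsc{Rooted}, a growing connected part of an unknown target, is in the spirit of proximity search \cite{CU19}.

\begin{claim}\label{cl:between}
Let $y\in K$ and $y^*\in Q$, and let $y'$ be returned by \textsc{Nearest}$(y,w,y^*_w)$. Then $y'_j$ lies between $y_j$ and $y^*_j$ for every $j\in V$.
\end{claim}
\begin{proof}
Let $x$ be the coordinatewise median of $y$, $y'$ and $y^*$. Take $g\in\G$ and write $g(v)=\alpha v_p+\beta v_q$. At least two of the three vectors $v$ satisfy $\alpha v_p\le\alpha x_p$, and at least two satisfy $\beta v_q\le\beta x_q$. One of them satisfies both, so $g(x)\ge g(v)\ge0$. Thus $x\in K$.

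The vectors $y'$ and $y^*$ agree on $r$ and $w$, so $x$ is feasible for the problem defining $y'$. Each $x_j$ lies between $y_j$ and $y'_j$, so the optimality of $y'$ gives $x=y'$. Finally, each $x_j$ also lies between $y_j$ and $y^*_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
Every member of $\X$ is a vertex of $Q$ vanishing on $T$, and processing it takes $O(m)$ linear programs of polynomial size. Let $y^*$ be any vertex of $Q$ vanishing on $T$, and let $Z^*\supseteq T$ be its set of zero coordinates. Call $S\subseteq\supp y^*$ \emph{attached} if it contains $r$ and induces a connected subgraph of $G(y^*)$.

Suppose $S$ is attached and $y'\in Q$ agrees with $y^*$ on $S\cup Z^*$. Then so does \textsc{Round}$(y')$. Indeed, the functions in $\G[Z^*]$ and those giving edges of $G(y^*)$ inside $S$ are tight at $y'$, and remain tight. The former force $x_{Z^*}=0$, since $K[Z^*]$ is pointed. The latter, together with $x_r=s$, determine $x_S$.

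By Claim~\ref{cl:between} with $y=0$, the point \textsc{Nearest}$(0,r,s)$ vanishes on $Z^*$. So the first vertex agrees with $y^*$ on $\{r\}\cup Z^*$, and is placed in $\X$.

Suppose now that $y\in\X$ agrees with $y^*$ on $S\cup Z^*$, where $S\ne\supp y^*$ is attached. Since $G(y^*)$ is connected, it has an edge $pw$ with $p\in S$ and $w\notin S$. When $y$ is processed with the function giving this edge, we get $t=y^*_w$. By Claim~\ref{cl:between}, $y'$ agrees with $y^*$ on $S\cup\{w\}\cup Z^*$. The set $S\cup\{w\}$ is attached, so $y''$ agrees with $y^*$ there too, and $y''\in\X$. By induction, $y^*\in\X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
We relabel the variables by $\zeta_j:=z_j/a_j$ for $j\in S$, as is customary for generalized flows \cite{GK73}. The function giving an edge $pq$ of $G(a)$ becomes a nonzero multiple of $\zeta_p-\zeta_q$, and $\R a$ becomes the line of constant vectors. For any $j_0\in S$, setting $\zeta_{j_0}=0$ identifies $I_a/\R a$ with a pointed row cone $I^{j_0}$ on $S\setminus\{j_0\}$. By Claim~\ref{cl:struct}, every extreme ray of $I^{j_0}$ is constant on its support. So, up to scaling and adding a constant, every inner direction is the indicator vector of a set $M\subsetneq S$.

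On $S$, the function $c_{a,g}$ becomes $\sum_{j\in W}\omega_j\zeta_j$, where $|W|\le4$ and $\omega(W)=c_{a,g}(a)=0$. We need the directions with $\omega(M\cap W)>0$. Consider each of the at most $16$ partitions $W=X\cup Y$ with $\omega(X)>0$. Both parts are nonempty.

If $|X|\le2$, choose $r\in X$ with $\omega_r$ largest and any $j_0\in Y$. Call \textsc{Rooted}$(I^{j_0},r,1,Y\setminus\{j_0\})$. It returns the directions with $r\in M$ and $M\cap Y=\emptyset$. These include all directions with $M\cap W=X$. Each of them has $M\cap W\in\{X,\{r\}\}$, and so $\omega(M\cap W)>0$.

If $|X|=3$, then $Y=\{r\}$ for some $r$. Choose $j_0\in X$ and call \textsc{Rooted}$(I^{j_0},r,-1,X\setminus\{j_0\})$. It returns exactly the directions with $M\cap W=X$.

Every required direction is returned by some call, and no call returns anything else.
\end{proof}

\subsection{Bounding the number of tasks}

Every task in $\mathcal{T}$ is the last member of a chain
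\[
(V,c)=(U_0,c_0),\ (U_1,c_1),\ \ldots,\ (U_k,c_k),
\]
where $(U_{j+1},c_{j+1})$ is the child of $(U_j,c_j)$ given by a one-ended ray $a_j$ and a function $g_j$. The sets $S_j:=\supp a_j=U_j\setminus U_{j+1}$ are pairwise disjoint. By Claim~\ref{cl:nbr}, $\lift_{a_j}$ maps the solution of $(U_{j+1},c_{j+1})$ injectively into that of $(U_j,c_j)$. Hence
\begin{equation}\label{eq:size}
|\Ray(K[U],c')|\le N\qquad\text{for every }(U,c')\in\mathcal{T}.
\end{equation}

\begin{lemma}\label{lem:two}
For every task $(U,c')\in\mathcal{T}$, the set $V\setminus U$ is the union of the supports of at most two members of $\Ray(K,c)$.
\end{lemma}
\begin{proof}
Take a chain as above with $U_k=U$. Then
\[
c_{j+1}=(c_j-\lambda_jg_j)|_{U_{j+1}},\qquad \lambda_j:=c_j(a_j)/g_j(a_j)>0 .
\]
Each of $c_j$ and $g_j$ has one variable in $S_j$ and one in $U_{j+1}$. The two variables in $U_{j+1}$ are different, and they are the variables of $c_{j+1}$. So in passing from $c_j$ to $c_{j+1}$, one variable keeps its coefficient. The other one, which lies in $S_j$, is replaced by the variable $p_j$ of $g_j$ in $U_{j+1}$. The coefficient of $p_j$ in $c_{j+1}$ is $-\lambda_j$ times its coefficient in $g_j$.

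Colour one variable of $c_0$ red and the other blue. In each step, give both the index $j$ and the variable $p_j$ the colour of the replaced variable. Suppose some index is red, and let $i$ be the last one. Lifting $a_i$ back along the chain gives
\[
b:=\lift_{a_0}(\cdots\lift_{a_{i-1}}(a_i)\cdots)=\sum_{j\le i}\tau_ja_j\in\Ray(K,c),\qquad\tau_i=1.
\]
Clearly $\supp b\subseteq V\setminus U$. We show by downward induction that $\tau_j>0$ for every red index $j$.

Let $j<j'$ be consecutive red indices, with $\tau_{j'}>0$. The variable $p_j$ stays in the function, with unchanged coefficient, until it is replaced in step $j'$. Thus $p_j$ is the only variable of $c_{j'}$ in $S_{j'}$. It is also the only variable of $g_j$ in $S_{j'}$, and therefore
\[
0<c_{j'}(a_{j'})=-\lambda_j\,g_j(a_{j'}).
\]
The variables of $g_j$ lie in $S_j$ and $S_{j'}$, and $b\in K$. Hence
\[
0\le g_j(b)=\tau_j\,g_j(a_j)+\tau_{j'}\,g_j(a_{j'}).
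\]
The last term is negative and $g_j(a_j)>0$, so $\tau_j>0$.

Thus $\supp b$ contains $S_j$ for every red $j$. The same argument gives a ray for the blue indices, if there are any. The supports of these rays have union $\bigcup_jS_j=V\setminus U$.
\end{proof}

\subsection{Running time analysis}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
A child has a strictly smaller set than its parent. So in the first loop, all tasks with $|U|=k$ are present when they are considered. In the second loop, all children of a retained task are solved before it. Claim~\ref{cl:nbr} and Lemmas~\ref{lem:rooted} and~\ref{lem:inner} then show that the search finds all neighbours of every ray it visits. The graph is connected, so every task is solved correctly.

By Lemma~\ref{lem:two}, at most $(N+1)^2$ sets $U$ occur. For each of them there are at most $4\binom n2$ classes of similar tasks, so $O(n^2(N+1)^2)$ tasks are retained. By \eqref{eq:size}, each has at most $mN$ children. Every call to \textsc{Rooted} lists either members of the solution of a task, or directions that lift to distinct members of it. So each call has at most $N$ outputs, and the number of calls is polynomial.

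It remains to bound the sizes of the numbers. The members of all solutions are extreme rays of cones $K[U]$ defined by input inequalities, and have encoding length polynomial in $L$. Along a chain, the new coefficient of $c_{j+1}$ is the replaced coefficient of $c_j$ multiplied by a number that depends only on $a_j$ and $g_j$ and has polynomial length. A chain has at most $n$ steps, so all coefficients have polynomial length.
\end{proof}

\section{Extensions and limits}\label{sec:further}

\subsection{Side constraints}

For bounded polyhedra in the column form, a fixed number of arbitrary equations can be added. Side inequalities are covered by using slack variables.

\begin{theorem}\label{thm:side}
Let $P$ be a polytope given by \eqref{col} together with $k$ further equations $Mx=d$. If $P$ has $N$ vertices, they can be listed in time $(L+N)^{O(k+1)}$.
\end{theorem}
\begin{proof}
All edges of $P$ are bounded, so each tangent cone has fewer than $N$ extreme rays, and it suffices to list all of them. Eliminate the free variables of the tangent cone one by one. If the column is nonzero in $A$, contract it as in Section~\ref{sec:contract}, also substituting in $M$. Otherwise it is nonzero in $M$, since the cone is pointed, and we use a row of $M$; this leaves $A$ unchanged. We obtain a cone $\{z\ge0:Az=0,\ Mz=0\}$, where $A$ has at most two nonzeros per column and $M$ has at most $k$ rows. Define circuits as the supports of its extreme rays, and segments as before, in the graph of $A$.

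We claim that every circuit $C$ is a union of at most $3k+3$ segments that it carries. The columns of $A$ in $C$ have nullity at most $k+1$. Each component $C_1$ of $C$ has nullity $\nu\ge1$, and these nullities sum to at most $k+1$. If $C_1$ is a cycle or a zero column, it is a single segment. Otherwise, let $h$ be the number of its one-ended arcs. As in Claim~\ref{cl:deg}, all degrees are at least two, and $\sum_{i\in V(C_1)}(\deg_C(i)-2)\le2\nu-h$. So the degrees of the branch nodes sum to at most $3(2\nu-h)$. Cutting $C_1$ at these nodes gives at most $(h+3(2\nu-h))/2\le3\nu$ segments, which proves the claim.

Start with $\X=\emptyset$ and repeat the following until $\X$ stops growing. For each $\sigma\in\Sigma(\X)$, delete the arcs outside $\sigma$ that meet an inner node of $\sigma$. Then add to $\X$ a circuit through the first arc of $\sigma$, if there is one. If $\sigma$ is carried by some circuit, then this call succeeds and its result carries $\sigma$. By induction on the length, every segment carried by any circuit is in the end carried by a member of $\X$. There are at most $2m^2N$ such segments, and we test every union of at most $3k+3$ of them for being a circuit.
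\end{proof}

\subsection{Convex hulls of sparse points}

\begin{corollary}
Let $p_1,\ldots,p_m\in\mathbb{Q}^n$ have at most two nonzero coordinates each, and suppose their convex hull is full-dimensional. Then its facets can be listed in output-polynomial time.
\end{corollary}
\begin{proof}
The facets correspond to the extreme rays of the pointed cone $\Lambda=\{(y,\delta):p_i^{\top}y\le\delta\ \forall i\}$. Let $F$ be their number. Those with $\delta\ne0$ are the vertices of the two polyhedra $\{y:p_i^{\top}y\le1\ \forall i\}$ and $\{y:p_i^{\top}y\le-1\ \forall i\}$, to which Theorem~\ref{thm:main} applies. Those with $\delta=0$ are among the extreme rays of the row cone $\Lambda\cap\{\delta=0\}$. Each extreme ray of this section is the intersection of the hyperplane with a face of $\Lambda$ of dimension at most two, so there are at most $F^2$ of them. We list them by Theorem~\ref{thm:cone} and keep those that define facets.
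\end{proof}

\subsection{Three nonzeros}

For a directed graph with arc weights $w$, consider the polyhedron of nonnegative circulations $x$ with $w^{\top}x=-1$. Its vertices correspond to the negative cycles. Khachiyan et al.\ \cite{KBBEG08} proved that it is NP-complete to decide whether a given list of these vertices misses one, and that they cannot be listed in output-polynomial time unless $\mathrm{P}=\mathrm{NP}$.

This system has at most three nonzeros per column. Introducing a variable for every partial sum in every equation gives an affinely isomorphic polyhedron with at most three nonzeros per row. So, unless $\mathrm{P}=\mathrm{NP}$, two cannot be replaced by three in either part of Theorem~\ref{thm:main}. The system is also a network with a single side constraint. Under the same assumption, boundedness cannot be dropped from Theorem~\ref{thm:side}, even for $k=1$.

\section{Conclusion}\label{sec:concl}

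Vertex enumeration is solvable in incremental polynomial time with two nonzeros per row or per column, and is NP-hard with three. We have not tried to optimize the exponents, and they are much larger than in Provan's quadratic bound for networks. It would be interesting to match his bound, or to achieve polynomial delay or polynomial space.

\medskip

A second question is whether Theorem~\ref{thm:side} has an analogue for polytopes in the row form. A side constraint destroys closure under medians, so the \textsc{Rooted} subroutine would need a replacement.

\end{document}
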